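# Fixed Price and Percolation by Kruskal's Rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lyons proved that a finitely generated group either has fixed price or has, on each of its Cayley graphs, a Bernoulli percolation with infinitely many infinite clusters. We give an elementary proof that covers site and bond percolation together. It builds cheap graphings of an arbitrary free action directly, and uses neither the Abért–Weiss theorem nor any fact about critical percolation.

*2020 Mathematics Subject Classification:* 37A20, 60K35.

## 1. Introduction

Throughout, $\Gamma$ is a finitely generated group, and an *action* is an essentially free measure-preserving action of $\Gamma$ on a standard probability space $(X,\mu)$. A *graphing* of an action is a measurable graph on $X$ whose components are the orbits. The *cost* of the action is the infimum of $\frac12\int_X\deg(x)\,d\mu(x)$ over its graphings. When this number does not depend on the action, $\Gamma$ has *fixed price*; see Gaboriau (2000). Finite groups have fixed price $1-1/|\Gamma|$, so we take $\Gamma$ to be infinite. Every action then has cost at least $1$, by Levitt (1995). A group without fixed price is constructed in the recent preprint OpenAI (2026a).

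Fix a finite symmetric generating set $S$ that omits the identity $o$. The Cayley graph $G$ has vertex set $\Gamma$ and edges $\{\gamma,s\gamma\}$ for $s\in S$. In Bernoulli($p$) *site* or *bond percolation*, the vertices or the edges, respectively, are declared open independently with probability $p$. The components of the open subgraph are its *clusters*. Benjamini and Schramm (1996) conjectured that when $\Gamma$ is non-amenable, there are infinitely many infinite clusters for a range of $p$. For bond percolation, this is proved by a long argument in the preprint OpenAI (2026b). Lyons (2000) had obtained the conclusion for groups of cost greater than $1$, and Lyons (2013) strengthened that result as follows.

**Theorem.** *Consider either site or bond percolation on $G$. If there is no $p$ at which there are a.s. infinitely many infinite clusters, then every action of $\Gamma$ has cost $1$. In particular, $\Gamma$ has fixed price.*

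Lyons's proof reduces to a Bernoulli action by the theorem of Abért and Weiss (2013) that such actions have maximal cost. That theorem rests on a second-moment argument and on Kechris's monotonicity of cost under weak containment. The proof then applies Gaboriau's induction formula, together with the absence of infinite clusters at criticality due to Benjamini, Lyons, Peres, and Schramm (1999). A variant due to Gaboriau uses hyperfiniteness in place of this last input. The proof below needs none of these results. Its only inputs are Levitt's lower bound and the $0$–$1$–$\infty$ law of Newman and Schulman (1981), both of which Lyons's proof also uses.

We delete edges by the rule of Kruskal (1956). On $G$, with independent edge weights, this gives the free minimal spanning forest; a variant with vertex weights appears in Seward (2018). For bond percolation, the two inequalities we prove are known consequences of deeper results of Lyons, Peres, and Schramm (2006). Inequality (1) follows from their Theorem 3.22 and the Abért–Weiss theorem; see also Thom (2016). Inequality (2) follows from their Proposition 3.6 and Theorem 3.12, the latter again using critical percolation. We borrow the conditioning argument of that proposition, the mass-transport method of Benjamini, Lyons, Peres, and Schramm (1999), and Abért and Weiss's device of labelling a fine partition at random.

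The simplification comes from two observations. First, with finitely many weights, Kruskal's rule never disconnects anything, so a first moment suffices for (1). Second, a count that charges each vertex at most once gives (2).

## 2. Proof

Suppose that the edges of a graph have weights in a totally ordered set. A *bypass* of an edge $e$ is a finite path that joins the endpoints of $e$ and uses only edges strictly lighter than $e$. We *keep* the edges that have no bypass. If only finitely many weights occur, then the kept edges have the same components as the whole graph. Indeed, every edge is either kept or bypassed by lighter ones, so by induction on its weight, its endpoints are joined by kept edges.

Our weights come from real *labels* $U$ on the vertices and edges. For bond percolation, the weight of $e=\{u,v\}$ is $U(e)$. For site percolation, it is the pair $\big(\max\{U(u),U(v)\},\,U(e)\big)$, ordered lexicographically. Give $G$ independent labels, uniform on $(0,1)$; a.s. they are all distinct. Let $D$ be the number of kept edges at $o$. We shall show that every action satisfies

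$$\operatorname{cost}\le \tfrac12\,\mathbf E[D], \tag{1}$$

and that under the hypothesis of the theorem,

$$\mathbf E[D]\le 2. \tag{2}$$

Since all costs are at least $1$, the theorem follows.

To prove (1), we may assume that $X$ is a Borel subset of $[0,1]$ and that the action is free everywhere. Join $x$ to $sx$ for all $x\in X$ and $s\in S$. Then $\gamma\mapsto\gamma x$ is an isomorphism from $G$ onto the component of $x$. Cut $[0,1]$ into $n$ intervals of equal length, and write $c(x)$ for the one containing $x$. Attach an independent uniform random variable to each set of one or two of these intervals. Label the vertex $x$ by the variable of $\{c(x)\}$, and the edge $\{x,y\}$ by the variable of $\{c(x),c(y)\}$. Only finitely many weights occur, so the kept edges form a graphing, whatever values the variables take. This graphing is Borel, since bypasses are indexed by the countably many words in $S$.

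Let $B_r$ be the ball of radius $r\ge1$ about $o$, and let $D_r$ be the number of edges of $G$ at $o$ with no bypass inside $B_r$. If $c$ is injective on $B_rx$, then the vertices and edges of that ball have independent uniform labels, so the expected degree of $x$ in our graphing is at most $\mathbf E[D_r]$. For any other $x$, the degree is at most $|S|$. By Fubini's theorem,

$$2\operatorname{cost}\le \mathbf E[D_r]+|S|\,\mu\{x: c\text{ is not injective on }B_rx\}.$$

Each $B_rx$ is a finite set of reals, so $c$ is injective on it for all large $n$. Hence the last term tends to $0$ as $n\to\infty$. Bypasses are finite, so $D_r\downarrow D$ as $r\to\infty$. This proves (1).

We turn to (2). By Newman and Schulman (1981), for each $p\in(0,1)$ the number of infinite clusters is an a.s. constant, equal to $0$, $1$, or $\infty$. (It is constant by ergodicity. If it is finite and nonzero, then opening a ball that meets every infinite cluster makes it $1$ with positive probability.) Our hypothesis therefore says that for each such $p$, there is a.s. at most one infinite cluster.

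For an edge $e$ of $G$, let $H_e$ be the spanning subgraph formed by the edges lighter than $e$. We claim that a.s. no $H_e$ has two infinite components. Let $z$ be any vertex in the site case, or any edge in the bond case, and let $\omega_z$ be the configuration in which labels less than $U(z)$ are open. Given $U(z)=p$, this is Bernoulli($p$) percolation conditioned on the positive-probability event that $z$ is closed. So a.s. every $\omega_z$ has at most one infinite cluster. In the bond case, $H_e=\omega_e$. In the site case, let $z$ be the endpoint of $e$ with the larger label; deleting $z$ from $H_e$ leaves exactly the edges of $\omega_z$. Deleting one vertex from an infinite component leaves an infinite piece, so the claim holds in both cases.

Call a vertex a *leader* of a spanning subgraph if its component is finite and it has the smallest label among the vertices of that component. Say that $e$ *deposes* $v$ if $v$ is a leader of $H_e$ but not of $H_e\cup\{e\}$. Adding edges never creates a leader, and the weights are distinct, so *each vertex is deposed by at most one edge*. A kept edge $e$ joins two different components of $H_e$, and by the claim they are not both infinite. If both are finite, $e$ deposes one of their two leaders. Otherwise, it deposes the leader of the finite one. Thus a.s. *each kept edge deposes a vertex*.

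Let $m(e,v)$ be the probability that $e$ deposes $v$. Right multiplication by $\Gamma$ preserves $G$ and the law of the labels, so it preserves $m$. Every edge equals $\{\gamma,s\gamma\}$ for exactly two pairs $(\gamma,s)$. Therefore

$$\mathbf E[D]\le\sum_{s\in S}\sum_{v\in\Gamma}m\big(\{o,s\},v\big)
=\sum_{s\in S}\sum_{v\in\Gamma}m\big(\{v^{-1},sv^{-1}\},o\big)
=2\sum_{e}m(e,o)\le2 .$$

This is (2), and the theorem is proved. ∎

The same argument gives a bound with no hypothesis on $G$. Let $\ell$ be the Lebesgue measure of the set of $p$ at which there are a.s. infinitely many infinite clusters. Each $\omega_z$ has two or more infinite clusters with probability at most $\ell$, so each $H_e$ has two or more infinite components with probability at most $2\ell$. Outside that event, $e$ still deposes a vertex if it is kept. Hence $\mathbf E[D]\le 2+2|S|\ell$, and every action has cost at most $1+|S|\ell$. In particular, $\ell>0$ unless $\Gamma$ has fixed price $1$.
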